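\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
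\DeclareMathOperator{\diag}{diag}

\title{On the Fields of Moduli of Endomorphisms of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Silverman proved that rational maps of even degree on $\bP^1$, and polynomials in one variable, are defined over their fields of moduli. We find the exact extent of both statements in higher dimension. In characteristic $0$, all endomorphisms of $\bP^N$ of degree $d\geq 2$ are defined over their fields of moduli if and only if either $N=1$ and $d$ is even, or $N=2$ and $d\equiv 0,2 \pmod 6$. For all $N$ and $d$ we determine the primes that obstruct descent. We also find their exact multiplicities, apart from the divisors of $2d$ and the Wieferich primes to base $d$. On $\bP^2$ we obtain, for every $d$, the optimal bound for the degree of a field of definition over the field of moduli.
\end{abstract}

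\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $0$, let $K$ be an algebraic closure, and fix integers $N\geq 1$ and $d\geq 2$. An endomorphism $f$ of $\bP^N_K$ of degree $d$ is given by $N+1$ forms of degree $d$ with no common zero. A field $k\subset L\subset K$ is a \emph{field of definition} of $f$ if some conjugate of $f$ under $\PGL_{N+1}(K)$ has coefficients in $L$.

\subsection{Field of Moduli}
The elements $\sigma\in\Gal(K/k)$ for which $f^\sigma$ is conjugate to $f$ form an open subgroup. Its fixed field $k_f$ is the \emph{field of moduli} of $f$, and it lies in every field of definition. We say that $f$ \emph{descends} if $k_f$ is a field of definition. The failure of descent is measured by the \emph{index}
\[
\ind(f)=\gcd\{[L:k_f] \mid L \text{ is a field of definition of } f,\ [L:k_f]<\infty\}.
\]
We use the same terms for \emph{regular polynomial endomorphisms} of $\bA^N$, the polynomial maps that extend to endomorphisms of $\bP^N$. These are taken up to conjugation by affine maps.

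\subsection{Previous Results on Dynamical Systems}
For $N=1$, Silverman \cite{Sil} proved that maps of even degree and polynomials descend, and he gave counterexamples in each odd degree. Hidalgo \cite{Hid} showed that a quadratic extension of $k_f$ always suffices; see also \cite{BreLine}.

Hutz and Manes \cite{HM} took up the question of when the field of moduli is a field of definition on $\bP^N$. They proved that $f$ descends if it has no automorphisms and $\sum_{i=0}^N d^{ij}$ is prime to $N+1$ for some $j\geq1$. They also showed, by examples of odd degree on $\bP^2$, that the hypothesis on automorphisms cannot be dropped. To our knowledge, no pair $(N,d)$ with $N\geq 2$ was known for which all maps descend.

Doyle and Silverman \cite{DS} bounded the least degree of a field of definition over $k_f$ in terms of $N$ and $d$, over number fields and $p$-adic fields. Bresciani \cite{BreUnif} obtained a bound $C_N$ which depends only on $N$ and holds for all algebraic structures on $\bP^N$ with finite automorphism group. The bound given by his proof is very large. For the plane, he noted that the optimal $C_2$ is $3$ or $4$.

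Bresciani works with residual gerbes, following \cite{BV}. Bresciani, Vistoli and Yang \cite{BVY} found criteria for a vector bundle to force a gerbe with diagonalizable inertia to be neutral. Bresciani and Yang \cite{BY} classified the faithful representations of dimension at most $3$ with this effect. These two papers are the closest to ours in method.

\subsection{Our Results}
The first theorem extends both parts of Silverman's theorem as far as they remain true. There is no hypothesis on automorphisms.

\begin{mainthm}\label{thm:descent}
Let $N\geq 1$ and $d\geq 2$.
\begin{enumerate}
\item Every endomorphism of $\bP^N$ of degree $d$ descends if $N=1$ and $d$ is even, or if $N=2$ and $d\equiv 0,2\pmod 6$.
\item Every regular polynomial endomorphism of $\bA^N$ of degree $d$ descends if $N=1$, or if $N=2$ and $d$ is even, or if $N=3$ and $d\equiv 0,2\pmod 6$.
\item In each of the two settings, and for every pair $(N,d)$ not listed, there is a map over $\overline\bQ$ with field of moduli $\bQ$ that does not descend.
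\end{enumerate}
Parts \textnormal{(i)} and \textnormal{(ii)} hold over perfect fields of any characteristic.
\end{mainthm}

In particular, every quadratic endomorphism of the plane descends. The second theorem describes the obstruction in all dimensions. Let $I(N,d)$ be the least common multiple of $\ind(f)$, taken over all fields $k$ of characteristic $0$ and all endomorphisms $f$ of $\bP^N_K$ of degree $d$. For a prime $p$, put
\[
r_p=\#\{1,d,d^2,\dots \bmod p\}.
\]
Thus $r_p=2$ if $p\mid d$, and otherwise $r_p$ is the order of $d$ modulo $p$. If $p\mid d$, put $w_p=\infty$. If $p\nmid d$, put $w_p=\ord_p(D-1)$, where $D>1$ is the least power of $d$ that is congruent to $1$ modulo $p$ (modulo $4$ if $p=2$).

\begin{mainthm}\label{thm:index}
For all $N\geq1$, $d\geq 2$ and all primes $p$,
\[
\left\lfloor\frac{N+1}{p\,r_p}\right\rfloor\ \leq\ \ord_p I(N,d)\ \leq\ \sum_{j=1}^{w_p}\left\lfloor\frac{N+1}{p^j\,r_p}\right\rfloor .
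\]
Consequently:
\begin{enumerate}
\item $p$ divides $I(N,d)$ if and only if $p\,r_p\leq N+1$.
\item The lower bound is an equality if $p\nmid 2d$ and $d^{p-1}\not\equiv1\pmod{p^2}$. For any $p$, it is an equality if $N+1<p^2r_p$.
\end{enumerate}
\end{mainthm}

For example, $I(N,2)=1,1,2,2,6,6$ for $N=1,\dots,6$. The primes $5$ and $7$ first divide $I(N,2)$ at $N=19$ and $N=20$. Outside the cases in (ii), we do not determine the exact exponent.

On the plane we can replace the index by an actual degree.

\begin{mainthm}\label{thm:plane}
Every endomorphism of $\bP^2$ of degree $d$ has a field of definition whose degree over the field of moduli is at most
\[
\begin{cases}
1& \text{if } d\equiv 0,2\pmod 6,\\
2& \text{if } d\equiv 3,5\pmod 6,\\
3& \text{if } d\equiv 1,4\pmod 6.
\end{cases}
\]
For every $d$ this is optimal, already for $k=\bQ$. The optimal value of Bresciani's constant $C_2$ is $3$.
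\end{mainthm}

The proofs take place on the homogeneous lift $F$ of $f$ to $K^{N+1}$. If $f$ does not descend, we find an automorphism of $F$ of prime order $p$ with an eigenvalue $\zeta\neq1$ of multiplicity at least $p$. The map $F$ forces each of $\zeta^d,\zeta^{d^2},\dots$ to occur at least as often, so $p\,r_p\leq N+1$. This step uses no classification of finite linear groups. For the upper bound in Theorem~\ref{thm:index}, fixed points provide coordinates in which a Sylow subgroup preserves a product of Fermat hypersurfaces. We then apply Riemann--Roch to the quotient of this product. The lower bounds come from maps whose fields of definition are the splitting fields of prescribed central simple algebras.

\subsection{Structure of the paper}
Section~\ref{sect:prelim} collects standard facts on gerbes, and Section~\ref{sect:residual} attaches a gerbe to a dynamical system. Section~\ref{sect:minimal} contains the criterion for neutrality, and Section~\ref{sect:index} bounds the index at a prime. The examples are constructed in Section~\ref{sect:examples}. The main theorems are proved in Section~\ref{sect:proof}.

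\subsection{Convention}
In Sections~\ref{sect:prelim}, \ref{sect:residual} and~\ref{sect:criterion}, the field $k$ may be any perfect field. We write $\Gamma_L=\Gal(K/L)$ and $\Gamma=\Gamma_k$. Subgroups of profinite groups are closed.

\section{Preliminaries on gerbes}\label{sect:prelim}
We describe finite \'etale gerbes through their fundamental groups. Everything in this section is standard.

\subsection{Gerbes}
A \emph{gerbe} over $k$ will mean an exact sequence of profinite groups
\[
1\to G\to E\to \Gamma\to 1
\]
with $G$ finite. We denote it by $E$, and the letter $G$ always stands for its kernel. For a subgroup $H\subset E$, let $k_H$ be the fixed field of its image in $\Gamma$. Then $H$ is a gerbe over $k_H$ with kernel $H\cap G$.

A field $k\subset L\subset K$ \emph{splits} $E$ if there is a continuous section over $\Gamma_L$. Equivalently, $L=k_H$ for some $H$ with $H\cap G=1$. The gerbe is \emph{neutral} if $k$ splits it. Its index $\ind(E)$ is the greatest common divisor of the degrees of the finite extensions that split it.

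\begin{lemm}\label{lem:sylow}
If $E_p$ is a Sylow pro-$p$ subgroup of $E$, then $\ord_p\ind(E)\leq\ord_p\ind(E_p)$.
\end{lemm}
\begin{proof}
The image of $E_p$ is a Sylow subgroup of $\Gamma$. All finite extensions of $k_{E_p}$ have $p$-power degree, so some $H\subset E_p$ satisfies $H\cap G=1$ and $[k_H:k_{E_p}]=\ind(E_p)$. If $B$ is a small enough open normal subgroup of $E$, then $HB\cap G=1$. The finite extension $k_{HB}$ splits $E$ and lies in $k_H$.
\end{proof}

\subsection{Modules}
An \emph{$E$-module} is a finite-dimensional $K$-vector space on which $E$ acts semilinearly, through $E\to\Gamma$, with open stabilizers. This is the same as a vector bundle on the gerbe. The module is \emph{faithful} if $G$ acts faithfully. We use Hilbert's Theorem 90 in the following form: if $G$ acts trivially on $V$, then $V=K\otimes_kV^E$.

The next lemma is a form of \cite[Lemma 2.3]{BY}.

\begin{lemm}\label{lem:line}
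Let $\ell$ be an $E$-module of dimension $1$. There is a subgroup $H\subset E$ with $k_H=k$ such that $H\cap G$ is the kernel of the action of $G$ on $\ell$. In particular, $E$ is neutral if $\ell$ is faithful.
\end{lemm}
\begin{proof}
Let $m$ be the order of the image of $G$ in $K^\times$. By Hilbert 90, there is $x\in\ell\setminus\{0\}$ such that $E$ fixes $x^{\otimes m}$. Then $E$ preserves the set $\mu_mx$, on which $G$ is transitive. Take for $H$ the stabilizer of $x$.
\end{proof}

A \emph{frame} of an $E$-module is a decomposition into a direct sum of lines permuted by $E$.

\begin{lemm}\label{lem:frames}
Let $V$ be an $E$-module.
\begin{enumerate}
\item If $G$ acts by scalars, then $V$ has a frame.
\item Suppose $V$ has a frame such that the stabilizer in $G$ of each line acts on that line by $q$-th roots of unity. Then there are coordinates $x_i$ adapted to the frame such that $E$ permutes the functions $x_i^q$.
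\end{enumerate}
\end{lemm}
\begin{proof}
(i) The algebra $\End(V)^E$ is a $k$-form of $\End(V)$. The eigenlines of a maximal \'etale subalgebra form a frame.

(ii) Choose one line $\ell$ in each $E$-orbit. By Hilbert 90, it has a coordinate whose $q$-th power is fixed by the stabilizer of $\ell$ in $E$. Transport this coordinate along the orbit.
\end{proof}

\section{Residual gerbes of dynamical systems}\label{sect:residual}
A homogeneous polynomial map between vector spaces is \emph{nondegenerate} if it vanishes only at $0$. For such a map $F\colon V\to V$, let $\Aut(F)$ be its centralizer in $\GL(V)$.

\subsection{Endomorphisms of projective space}
Let $f$ be an endomorphism of $\bP^N_K$ of degree $d$, and replace $k$ by $k_f$. Lift $f$ to a nondegenerate map $F$ on $V=K^{N+1}$. Let $E_F$ be the group of bijections of $V$ that commute with $F$ and are $\sigma$-semilinear for some $\sigma\in\Gamma$.

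\begin{prop}\label{prop:EF}
The group $E_F$ is a gerbe over $k$ with kernel $\Aut(F)$, and $V$ is a faithful $E_F$-module. The fields that split $E_F$ are the fields of definition of $f$.
\end{prop}
\begin{proof}
Conjugation by a scalar $t$ multiplies $F$ by $t^{1-d}$. Hence all nonzero multiples of $F$ are conjugate, and two endomorphisms are conjugate exactly when their lifts are. It follows that $E_F\to\Gamma$ is surjective. Its kernel is an extension of $\Aut(f)$ by $\mu_{d-1}(K)$, and $\Aut(f)$ is finite \cite{PST}. The coefficients of $F$ lie in a finite extension $k'$ of $k$. The group $\Gamma_{k'}$, acting on coordinates, has finite index in $E_F$, and we topologize $E_F$ by declaring it open.

If $L$ is a field of definition, then $F$ has coefficients in $L$ in some basis. The action of $\Gamma_L$ on the coordinates in this basis is a section. Conversely, a section over $\Gamma_L$ fixes a basis of $V$ by Hilbert 90. In this basis $F$ has coefficients in $L$.
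\end{proof}

\subsection{Polynomial endomorphisms}\label{sect:poly}
Let $\varphi$ be a regular polynomial endomorphism of $\bA^N_K$ of degree $d$ with field of moduli $k$. Its part $\varphi_d$ of degree $d$ is nondegenerate. Let $E_\varphi$ be the group of maps $x\mapsto gx+b$ that commute with $\varphi$, where $g$ is a semilinear bijection. As above, $E_\varphi$ is a gerbe, and the fields that split it are the fields of definition of $\varphi$. Here one uses that the affine group has trivial first Galois cohomology. The linear parts $g$ commute with $\varphi_d$, and they make $K^N$ an $E_\varphi$-module.

\begin{lemm}\label{lem:homog}
If $k$ has characteristic $0$ and $\varphi=F$ is homogeneous, then $E_\varphi=E_F$.
\end{lemm}
\begin{proof}
If $x\mapsto gx+b$ commutes with $F$, then $F(y+b)=gFg^{-1}(y)+b$. The terms of degree $d-1$ in $y$ show that the derivative of $F$ in the direction $b$ vanishes identically. Euler's identity gives $F(b)=0$, so $b=0$.
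\end{proof}

\subsection{Eigenvalues of automorphisms}
\begin{lemm}\label{lem:eigen}
Let $F\colon V\to V$ be nondegenerate of degree $d$. Let $g\in\Aut(F)$, and let $V_\lambda$ denote its eigenspaces.
\begin{enumerate}
\item For all $\lambda$ we have $\dim V_\lambda\leq\dim V_{\lambda^d}$.
\item If $\zeta$ is a root of unity of prime order $p$, then $r_p\dim V_\zeta\leq\dim V$.
\end{enumerate}
\end{lemm}
\begin{proof}
The map $F$ restricts to a nondegenerate map $V_\lambda\to V_{\lambda^d}$. Fewer than $\dim V_\lambda$ forms on $V_\lambda$ have a common nonzero root, which proves (i). For (ii), apply (i) to the $r_p$ distinct eigenvalues $\zeta^{d^i}$.
\end{proof}

\section{Minimal gerbes}\label{sect:minimal}

\subsection{A criterion for neutrality}\label{sect:criterion}
A gerbe $E$ is \emph{minimal} if no proper subgroup maps onto $\Gamma$. Every gerbe contains a minimal one over the same field: among the subgroups $H$ with $k_H=k$, take one with $|H\cap G|$ least.

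The reduction to nilpotent kernels by the Frattini argument goes back to Springer \cite{Spr}. Determinants of eigenspaces are used for diagonalizable kernels in \cite{BVY}. Yang \cite[\S6.4]{Yang} uses an eigenline of a central involution to pass to a smaller gerbe, in the case of bielliptic curves.

\begin{prop}\label{prop:minimal}
Let $E$ be a minimal gerbe.
\begin{enumerate}
\item The group $G$ is nilpotent, and it acts trivially on every $E$-module of dimension $1$.
\item Let $p$ be a prime dividing $|G|$. Then $p\neq\operatorname{char}k$, and there is $z\in G$ of order $p$ such that, on every $E$-module, each eigenvalue $\zeta\neq1$ of $z$ has multiplicity divisible by $p$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $S$ is a Sylow subgroup of $G$, then $E=G\cdot N_E(S)$. By minimality $S$ is normal. The second claim follows from Lemma~\ref{lem:line}.

(ii) Let $M=G/G_1$ be the largest elementary abelian $p$-quotient of $G$. It is nontrivial by (i). By minimality, the class of $E/G_1$ in $\rH^2(\Gamma,M)$ is nonzero. Fields of characteristic $p$ have $p$-cohomological dimension at most $1$ \cite[II.2.2]{Ser}, so $p\neq\operatorname{char}k$.

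The class remains nonzero on a Sylow pro-$p$ subgroup of $\Gamma$. Hence a Sylow subgroup $E_p$ of $E$ is a gerbe that is not neutral. Let $H\subset E_p$ be a minimal gerbe over $k_{E_p}$. Then $H\cap G$ is a nontrivial finite normal subgroup of the pro-$p$ group $H$. It therefore contains an element $z$ of order $p$ that is central in $H$.

Since $[k_H(\mu_p):k_H]$ is a power of $p$ and divides $p-1$, the field $k_H$ contains $\mu_p$. So, in any $E$-module $V$, the eigenspaces $V_\zeta$ of $z$ are $H$-modules. On the top exterior power of $V_\zeta$, the element $z$ acts by $\zeta^{\dim V_\zeta}$. This scalar is $1$, by (i) applied to $H$.
\end{proof}

Passing to a minimal subgroup gives the following criterion. For cyclic $G$ it recovers the corresponding case of \cite[Corollary 6.10]{BVY}.

\begin{theo}\label{thm:criterion}
Let $E$ be a gerbe over a perfect field $k$ that is not neutral. Then $G$ contains an element $z$ of prime order $p\neq\operatorname{char}k$ such that, on every $E$-module, each eigenvalue $\zeta\neq 1$ of $z$ has multiplicity divisible by $p$.\qed
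\end{theo}

\subsection{Modules of dimension three}
From now on $k$ has characteristic $0$. As in \cite{DE,BrePlane}, we look for points on the quotient of a projective space by $G$. The use of a permutation lattice below is as in \cite[Theorem 1.3]{BY}.

\begin{prop}\label{prop:three}
Let $E$ be a gerbe with a faithful module $V$ of dimension $3$. Then $E$ is split by an extension of degree at most $3$. If $G$ contains no scalar of order $3$, then $E$ is split by an extension of degree at most $2$.
\end{prop}
\begin{proof}
We may assume that $E$ is minimal and $G\neq1$. By Proposition~\ref{prop:minimal}, the group $G$ is nilpotent and lies in $\SL(V)$, and only the primes $2$ and $3$ can divide its order. Moreover, if $3$ divides $|G|$, then $G$ contains a scalar of order $3$.

\emph{Case 1: $V$ is reducible.} The group $G$ acts trivially on composition factors of dimension $1$. By Maschke's theorem, there is a faithful composition factor $W$ of dimension $2$. The curve $\bP(W)/G$, with its action of $\Gamma$, descends to a smooth conic over $k$. This conic has infinitely many closed points of degree at most $2$. For all but finitely many lines of $W$, the stabilizer in $G$ acts on $W$ by scalars. Hence some line $\ell\subset W$ has a stabilizer $H\subset E$ such that $[k_H:k]\leq2$ and $\ell$ is a faithful $H$-module. By Lemma~\ref{lem:line}, $k_H$ splits $E$.

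\emph{Case 2: $V$ is irreducible and $G$ is abelian.} We show that a cubic extension splits $E$. This is enough for both assertions. Indeed, if $G$ contained no scalar of order $3$, it would be a $2$-group. The class of $E$ in $\rH^2(\Gamma,G)$ would then vanish, contrary to minimality.

If $G$ is scalar, take a frame as in Lemma~\ref{lem:frames}(i). Otherwise $E$ permutes the weight spaces of $G$ transitively, so they are three lines and form a frame. In both cases the stabilizer $H$ of the first line contains $G$, and $[k_H:k]=3$. If $G$ is scalar, Lemma~\ref{lem:line} shows that $k_H$ splits $E$.

Suppose $G$ is not scalar. Let $x_1,x_2,x_3$ be coordinates adapted to the frame, and let $\Lambda$ be the lattice of $G$-invariant Laurent monomials of degree $0$. It has rank $2$, and it is stable under the image of $E$ in $S_3$. This image contains a rotation of order $3$, so $\Lambda$ is hexagonal. The group $H$ acts on $\Lambda$ trivially or through a reflection. Such a reflection exchanges two shortest vectors that make an angle of $60$ or $120$ degrees. In either case $\Lambda$ has a basis $y_1,y_2$ permuted by $H$.

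Let $T\subset\bP(V)$ be the set $x_1x_2x_3\neq0$. The functions $y_1,y_2$ identify $T/G$ with an open subset of the dual of the $H$-module $Ky_1\oplus Ky_2$, on which $G$ acts trivially. By Hilbert 90, $H$ fixes a point of $T/G$. Let $\ell\in T$ be a line above this point, and let $H'$ be its stabilizer in $H$. Then $k_{H'}=k_H$, and $H'\cap G$ consists of scalars. Again Lemma~\ref{lem:line} shows that $k_H$ splits $E$.

\emph{Case 3: $V$ is irreducible and $G$ is not abelian.} We show that this does not occur. A nonabelian Sylow $2$-subgroup would preserve exactly one line of $V$, and this line would be stable under $E$. So the Sylow $3$-subgroup is nonabelian, hence irreducible. The Sylow $2$-subgroup is then scalar, and it is trivial because $G\subset\SL(V)$.

Thus $G$ is an irreducible $3$-group, with centre of order $3$. It is monomial: it has an abelian subgroup $A$ of index $3$, and it permutes the three eigenlines of $A$ transitively. Two distinct abelian subgroups of index $3$ meet in a central subgroup of index $9$. So if $|G|>27$, then $A$ is unique, and $E$ permutes its eigenlines.

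If $|G|=27$, then in suitable coordinates $G$ is generated by the cyclic permutation and $\diag(1,\omega,\omega^2)$, where $\omega$ has order $3$. The invariant cubics are spanned by $x_1^3+x_2^3+x_3^3$ and $x_1x_2x_3$. Their nine common zeros form one $G$-orbit, which is stable under $E$.

In both cases some point of $\bP(V)$ has an $E$-stable $G$-orbit with more than one element. Its stabilizer is a proper subgroup of $E$ that maps onto $\Gamma$, a contradiction.
\end{proof}

\section{The index at a prime}\label{sect:index}
Fix a prime $p$. For $w\in\{1,2,\dots,\infty\}$ and an integer $m\geq0$, put
\[
\lambda_w(m)=\sum_{j=1}^{w}\lfloor m/p^j\rfloor .
\]
This function of $m$ is nondecreasing and superadditive, and $\lambda_\infty(m)=\ord_p(m!)$. If $u$ is a power of $p$, then $\lambda_w(u)=(u-1)/(p-1)$ for $u\leq p^w$, and $\lambda_w(u)=(u-u/p^w)/(p-1)$ for $u\geq p^w$.

\subsection{Rationally connected varieties}
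The use of Todd denominators to bound an index is well known; see \cite{Zai,ELW}.

\begin{lemm}\label{lem:todd}
Let $V$ be an $E$-module, and let $Y\subset V$ be a smooth, irreducible, $E$-stable closed subvariety on which $G$ acts faithfully. If $Y$ has a rationally connected smooth compactification, then $\ord_p\ind(E)\leq\dim Y/(p-1)$.
\end{lemm}
\begin{proof}
Put $m=\dim Y$. By Hilbert 90, $\Spec K[Y]^E$ is a $k$-form of $Y/G$. Let $X^\circ$ be its open subset over which $G$ acts freely, and let $X$ be a smooth projective compactification of $X^\circ$. Then $X_K$ is rationally connected, so $\chi(\cO_X)=1$ by \cite[IV.3.8]{Kol} and Hodge symmetry.

Let $\tau_m=\prod_l l^{\lfloor m/(l-1)\rfloor}$, the product over all primes $l$. The $m$-th Todd polynomial multiplied by $\tau_m$ has integer coefficients \cite[Lemma 1.7.3]{Hir}. By Riemann--Roch, $X$ has a zero-cycle of degree $\tau_m$. The greatest common divisor of the degrees of closed points of a smooth variety does not change on passing to a dense open subset \cite[Proposition 6.8]{GLL}. So $X^\circ$ has a closed point $x$ with $\ord_p\deg x\leq m/(p-1)$. The stabilizer $H\subset E$ of a point of $Y(K)$ above $x$ satisfies $H\cap G=1$ and $[k_H:k]=\deg x$.
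\end{proof}

\subsection{Frames of bounded level}
For the rest of this section, $E$ is a pro-$p$ group.

\begin{lemm}\label{lem:monomial}
Every irreducible $E$-module $U$ has a frame, and $\dim U$ is a power of $p$.
\end{lemm}
\begin{proof}
We use induction on $\dim U$, and we may assume that $U$ is faithful. Let $Z\subset G$ be the subgroup of scalars. If $Z=G$, apply Lemma~\ref{lem:frames}(i). Otherwise choose $g\in G\setminus Z$ whose class is central in $E/Z$. The subgroup $\langle g,Z\rangle$ is abelian, normal in $E$ and not scalar. It has at least two weight spaces, and $E$ permutes them transitively. Each of them is irreducible under its stabilizer. Take a frame of one weight space, by induction, and translate it by $E$.

Since $U$ is irreducible, $E$ is transitive on the lines of a frame. So their number is a power of $p$.
\end{proof}

\begin{defi}
A frame has \emph{level $w$} if the stabilizer in $G$ of each of its lines acts on that line by $p^w$-th roots of unity. Every frame has level $\infty$.
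\end{defi}

A frame of level $w$ for $E$ is also one for every subgroup of $E$.

\begin{lemm}\label{lem:fermat}
For $1\leq j\leq s$, let $U_j$ be an $E$-module of $p$-power dimension with a frame of level $w_j$. If $\bigoplus_j U_j$ is faithful, then
\[
\ord_p\ind(E)\leq\sum_j\lambda_{w_j}(\dim U_j).
\]
\end{lemm}
\begin{proof}
First let $s=1$, and write $U=U_1$, $w=w_1$, $u=\dim U$ and $q=p^w$. The subgroup $H$ that preserves every line of the frame has index dividing $u!$. Applying Lemma~\ref{lem:line} to each line in turn shows that $H$ is neutral. This gives the bound $\lambda_\infty(u)$, which suffices if $u\leq q$.

Let $u>q$. Choose coordinates $x_i$ as in Lemma~\ref{lem:frames}(ii). The image of $E$ in the symmetric group $S_u$ lies in a Sylow $p$-subgroup, which is an iterated wreath product. So $E$ preserves a partition of the coordinates into $u/q$ blocks of size $q$. It therefore preserves
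\[
Y=\Bigl\{x\in U\ \Bigm|\ \sum_{i\in B}x_i^q=1\ \text{ for every block }B\Bigr\}.
\]
Each factor of $Y$ is open in a smooth hypersurface of degree $q$ in $\bP^q$. Such a hypersurface is Fano, hence rationally connected \cite[V.2.13, IV.3.10]{Kol}. The variety $Y$ spans $U$, so $G$ acts faithfully on it. Since $\dim Y=u-u/q$, Lemma~\ref{lem:todd} gives the bound $\lambda_w(u)$.

For $s>1$, let $G_1$ be the kernel of the action of $G$ on $U_1$. The case $s=1$, applied to $E/G_1$, gives a subgroup $H\subset E$ with $H\cap G=G_1$ and $[k_H:k]\leq p^{\lambda_{w_1}(\dim U_1)}$. The $H$-module $\bigoplus_{j>1}U_j$ is faithful, and we conclude by induction.
\end{proof}

\subsection{Frames from fixed points}
Let $D>1$ be an integer with $D\equiv1\pmod p$, and with $D\equiv 1\pmod 4$ if $p=2$. Put $w=\ord_p(D-1)$. For an $E$-module $U$, let $\chi_U$ be the character of $G$ on $U$. For a class function $\chi$ on $G$, put $(\psi\chi)(g)=\chi(g^D)$.

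We need two observations. First, if $\Hom_G(U',U)\neq0$, then by Hilbert 90 there is a nonzero map of $E$-modules $U'\to U$. So non-isomorphic irreducible $E$-modules have no common constituent under $G$, and their characters are linearly independent. Second, if $U=\bigoplus\ell_i$ is a frame, then the $E$-module $U^{(D)}=\bigoplus\ell_i^{\otimes D}$ has character $\psi\chi_U$. This is because $g$ and $g^D$ generate the same group, and so preserve the same lines.

\begin{lemm}\label{lem:fixed}
If $U$ is irreducible and $\psi\chi_U=\chi_U$, then $U$ has a frame of level $w$.
\end{lemm}
\begin{proof}
Take any frame of $U$, and put $u=\dim U$. By the two observations there is a nonzero map of $E$-modules $U^{(D)}\to U$. It is surjective, hence an isomorphism. Compose it with the coordinatewise $D$-th power map $U\to U^{(D)}$. This gives a nondegenerate map $\Phi\colon U\to U$ of degree $D$ that commutes with $E$.

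The equation $\Phi(x)=x$ has no solutions at infinity. By B\'ezout's theorem it has $D^u$ solutions, counted with multiplicity. The origin is a simple solution. The group $\mu_{D-1}$ acts freely on the other solutions and preserves multiplicities. Its orbits correspond to the lines preserved by $\Phi$. These lines thus carry $E$-invariant multiplicities, whose sum is $(D^u-1)/(D-1)$.

By the congruence on $D$, this sum has the same $p$-adic valuation as $u$. Every $E$-orbit has $p$-power size, so some orbit consists of at most $u$ lines. This orbit spans the irreducible module $U$, so it is a frame. If $g\in G$ acts on one of its lines by $t$, then $t^D=t$, because $g$ commutes with $\Phi$. Since $t$ has $p$-power order, $t^{p^w}=1$.
\end{proof}

\begin{prop}\label{prop:index}
Let $W$ be a faithful module of the pro-$p$ gerbe $E$. Then $\ord_p\ind(E)\leq\lambda_\infty(\dim W)$. If moreover $\psi\chi_W=\chi_W$, then $\ord_p\ind(E)\leq\lambda_w(\dim W)$.
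\end{prop}
\begin{proof}
By Maschke's theorem, the sum of the composition factors of $W$ is faithful. The first claim follows from Lemmas~\ref{lem:monomial} and~\ref{lem:fermat} and superadditivity.

The characters of $E$-modules form a free commutative monoid, whose basis is given by the irreducible modules. The operator $\psi$ is additive, preserves this monoid, and has $p$-power order. So it permutes the basis, with orbits of $p$-power size. Modules in the same orbit have the same dimension and the same kernel in $G$.

Suppose $\psi\chi_W=\chi_W$. Then the classes of the composition factors of $W$ form a union of orbits. Choose one module $U$ from each of these orbits. The sum of the chosen modules is faithful, and we apply Lemma~\ref{lem:fermat} to it. Put $u=\dim U$. If the orbit of $U$ is a single point, then $U$ contributes $\lambda_w(u)$, by Lemma~\ref{lem:fixed}. Otherwise the orbit accounts for at least $pu$ of the dimension of $W$, and $U$ contributes
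\[
\lambda_\infty(u)\leq u\leq\lambda_w(pu).
\]
By superadditivity, the total is at most $\lambda_w(\dim W)$.
\end{proof}

\section{Maps with prescribed fields of definition}\label{sect:examples}
This section is devoted to the proof of the following statement.

\begin{prop}\label{prop:examples}
Let $A_1,\dots,A_s$ be central simple $k$-algebras of prime degree $p$, and suppose that $N+1\geq s\,p\,r_p$. There is an endomorphism of $\bP^N_K$ of degree $d$, with field of moduli $k$, whose fields of definition are exactly the fields that split all the $A_\nu$.
\end{prop}

\subsection{The construction}
Let $A$ be a central simple $k$-algebra of degree $p$. Write $A\otimes_kK=\End(U)$, and fix a generator of $\bigwedge^pU$. Let $E_A$ be the group of $\sigma$-semilinear bijections of $U$, for $\sigma\in\Gamma$, that fix this generator and induce $1\otimes\sigma$ on $\End(U)$. By the Skolem--Noether theorem, $E_A$ is a gerbe with kernel $\mu_p$.

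If $L$ splits $A$, then it splits $E_A$. Indeed, $U$ then has an $L$-structure that induces $A\otimes_kL$. After multiplying this structure by a scalar, the chosen generator is $L$-rational.

By Lemma~\ref{lem:frames}, there are coordinates on $U$ in which each $e\in E_A$ above $\sigma$ acts by
\[
(ex)_{e(i)}=\zeta_i(e)\,\sigma(x_i),\qquad \zeta_i(e)\in\mu_p,\quad 1\leq i\leq p .
\]
For $j\in\bZ/p$, replacing $\zeta_i(e)$ by $\zeta_i(e)^j$ defines an $E_A$-module $U_j$, and $U_1=U$.

Let $U^\nu_j$ be the modules obtained from $A_\nu$, and let $E_0$ be the fibre product of the $E_{A_\nu}$ over $\Gamma$. Put $J=\{1,d,d^2,\dots\}\subset\bZ/p$ and
\[
V=K^c\oplus\bigoplus_{\nu=1}^s\bigoplus_{j\in J}U^\nu_j,\qquad c=N+1-s\,p\,r_p .
\]
Here $E_0$ acts on $K^c$ through the action of $\Gamma$ on coordinates. We define a map $F_0\colon V\to V$ of degree $d$. On $K^c$, it raises each coordinate to the $d$-th power. If $p\nmid d$, it maps $U_j^\nu$ to $U^\nu_{dj}$ by the same rule. If $p\mid d$, then $J=\{0,1\}$. In this case we pair the $i$-th coordinate $x$ of $U_0^\nu$ with the $i$-th coordinate $y$ of $U_1^\nu$, and on each of the resulting planes we use
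\[
Q(x,y)=(x^d+y^d,\ 2x^{d-1}y).
\]
In both cases $F_0$ is nondegenerate and commutes with $E_0$.

For $M\in\prod_{\nu,j}\GL(U_j^\nu)$, extended by the identity on $K^c$, put $F_M=M\circ F_0$.

\subsection{Automorphisms}
\begin{lemm}\label{lem:generic}
For all $M$ in a dense open subset, every $g\in\Aut(F_M)$ preserves each $U_1^\nu$ and acts on it by a scalar.
\end{lemm}
\begin{proof}
The condition on $M$ is constructible, by Chevalley's theorem. So we may enlarge $K$ and assume that the entries of the blocks of $M$ are algebraically independent over the original field. We call these entries variables. Note that $g$ preserves the critical locus of $F_M$, which is that of $F_0$.

\emph{Case 1: $p\nmid d$.} Write $F_M(x)_a=\sum_bm_{ab}x_b^d$. The matrix $(m_{ab})$ consists of an identity block and of $p\times p$ blocks of variables, with rows in $U^\nu_{dj}$ and columns in $U^\nu_j$. The critical locus is the union of the coordinate hyperplanes. So $g$ acts on the basis by $e_a\mapsto t_ae_{\pi a}$ for some permutation $\pi$. It commutes with $F_M$ exactly when
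\begin{equation}\label{eq:monomial}
t_a\,m_{ab}=t_b^d\,m_{\pi a,\pi b}\qquad\text{for all }a,b .
\end{equation}
Take rows $a\neq a'$ and columns $b\neq b'$ of one block of variables. By \eqref{eq:monomial}, the ratio $m_{ab}m_{a'b'}/(m_{ab'}m_{a'b})$ is unchanged when $\pi$ is applied to the indices. Independence of the variables gives $\{\pi a,\pi a'\}=\{a,a'\}$. If $p\geq3$, it follows that $\pi$ fixes every index outside $K^c$.

For $p=2$ we use the following consequence of \eqref{eq:monomial}.
\begin{itemize}
\item[$(*)$] Suppose that all $m_{aa}$ are nonzero. Then $t_a^{d-1}=m_{aa}/m_{\pi a,\pi a}$. Hence, whenever $m_{ab}\neq0$, the ratio $m_{\pi a,\pi b}/m_{ab}$ is nonzero and algebraic over the field generated by the diagonal entries.
\end{itemize}
When $p=2$ we have $J=\{1\}$, so $(*)$ applies. It shows that $\pi$ fixes the position of each off-diagonal variable. So again $\pi$ fixes every index outside $K^c$.

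Now \eqref{eq:monomial} reads $t_a=t_b^d$ for all rows $a$ and columns $b$ of a block of variables. Thus $g$ is scalar on each $U_j^\nu$.

\emph{Case 2: $p\mid d$ and $d\geq3$.} Let $\Pi_a$ denote the planes on which $F_0$ acts by $Q$. The Jacobian of $Q$ is $2d\,x^{d-2}\bigl(x^d-(d-1)y^d\bigr)$. So the critical locus is a union of hyperplanes. They are defined by the coordinates of $K^c$ and by at least three linear forms on each $\Pi_a$. Three of these forms are linearly dependent exactly when they belong to the same plane. Hence $g$ permutes the planes, through maps $g_a\colon\Pi_a\to\Pi_{\pi a}$.

The component $M_{ab}\colon\Pi_b\to\Pi_a$ of $M$ is $\diag(\alpha_{ab},\beta_{ab})$ if $a$ and $b$ belong to the same $\nu$, and it is zero otherwise. Here the $\alpha_{ab}$ and $\beta_{ab}$ are the variables. Commutation with $F_M$ gives
\[
g_aM_{ab}\,Q=M_{\pi a,\pi b}\,Q\,g_b .
\]
Taking $a=b$, we get $Q\,g_b=h_b\,Q$ with $h_b=M_{\pi b,\pi b}^{-1}\,g_b\,M_{bb}$. Since $Q$ is surjective,
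\begin{equation}\label{eq:planes}
g_aM_{ab}=M_{\pi a,\pi b}\,h_b .
\end{equation}
For $a\neq a'$ belonging to the same $\nu$, put $R_{aa'}=M_{aa}M_{a'a}^{-1}M_{a'a'}M_{aa'}^{-1}$. By \eqref{eq:planes}, we have $g_aR_{aa'}g_a^{-1}=R_{\pi a,\pi a'}$. The matrices $R_{aa'}$ and $R_{\pi a,\pi a'}$ are diagonal. In each, the first entry is a ratio of products of four distinct variables $\alpha$, and the second is the same expression in the variables $\beta$. Comparing eigenvalues shows that the two matrices are equal and that $\{\pi a,\pi a'\}=\{a,a'\}$. Since the two eigenvalues are distinct, $g_a=\diag(t_a,t_a')$.

It follows that $h_b$ is diagonal, and $Q\,g_b=h_b\,Q$ gives $h_b=\diag(t_b^d,\,t_b^{d-1}t_b')$. The first entries in \eqref{eq:planes} are now the equations \eqref{eq:monomial} for the matrix $(\alpha_{ab})$. As in Case 1, $\pi$ is the identity. The second entries give $t'_a=t_b^{d-1}t'_b$ for all $a,b$ belonging to the same $\nu$. Thus $g$ is scalar on $U_1^\nu$.

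\emph{Case 3: $p=d=2$.} In the coordinates $x+y$ and $x-y$, the map $Q$ squares each coordinate. So $g$ is monomial in these coordinates and satisfies \eqref{eq:monomial}, where $(m_{ab})$ is now the matrix of $M$ in the new basis. Let $\tau$ exchange the two coordinates of each plane; as a linear map it acts by $1$ on $U_0^\nu$ and by $-1$ on $U_1^\nu$. For each $\nu$ there is a $4\times4$ block, whose entries satisfy $m_{\tau a,\tau b}=m_{ab}$ and are otherwise independent.

By $(*)$, for $a\neq b$ in one block, the pair $(\pi a,\pi b)$ is $(a,b)$ or $(\tau a,\tau b)$. Since $\tau$ fixes no index, $\pi$ is the identity or $\tau$ on each block. Then $t_a=m_{aa}/m_{\pi a,\pi a}=1$, and $g$ acts on $U_1^\nu$ by $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
The kernel of $E_0\to\Gamma$ acts trivially on $\prod_{\nu,j}\End(U_j^\nu)$. By Hilbert 90, the $E_0$-invariant elements are Zariski dense. Choose an invariant $M$ in the open set of Lemma~\ref{lem:generic}. Put $F=F_M$, and let $f$ be the induced endomorphism of $\bP(V)$.

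We have $E_0\subset E_F$. So $f$ has field of moduli $k$, and every field that splits all the $A_\nu$ splits $E_F$.

Moreover $E_F=E_0\cdot\Aut(F)$. By Lemma~\ref{lem:generic}, each $U^\nu_1$ is an $E_F$-module, and $E_F$ acts on $\End(U_1^\nu)=A_\nu\otimes_kK$ through the action of $\Gamma$ on $K$. A section over $\Gamma_L$ therefore gives an $L$-structure on $U_1^\nu$ whose endomorphism algebra is $A_\nu\otimes_kL$. Hence every field that splits $E_F$ splits each $A_\nu$. We conclude by Proposition~\ref{prop:EF}.
\end{proof}

\section{Proof of the main theorems}\label{sect:proof}

\subsection{Descent}
We prove Theorem~\ref{thm:descent}. Let $k$ be perfect, and let $f$ be an endomorphism of $\bP^N_K$ that does not descend. Then $E_F$ is not neutral. By Theorem~\ref{thm:criterion}, some $z\in\Aut(F)$ of prime order $p\neq\operatorname{char}k$ has an eigenvalue $\zeta\neq1$ of multiplicity at least $p$. Lemma~\ref{lem:eigen}(ii) gives $p\,r_p\leq N+1$.

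Let $\varphi$ be a regular polynomial endomorphism of $\bA^N_K$ that does not descend. We apply Theorem~\ref{thm:criterion} to the $E_\varphi$-module $K^N$ of Section~\ref{sect:poly}. The affine map $z$ has order $p\neq\operatorname{char}k$, so it has a fixed point, and its linear part also has order $p$. This linear part commutes with $\varphi_d$. Hence $p\,r_p\leq N$.

Conversely, suppose that $p\,r_p\leq N+1$. Apply Proposition~\ref{prop:examples} to a central division algebra of degree $p$ over $\bQ$. We obtain an endomorphism of $\bP^N$ with field of moduli $\bQ$ that does not descend. By Lemma~\ref{lem:homog}, its lift is a regular polynomial endomorphism of $\bA^{N+1}$ with the same properties.

The theorem now follows from the computation
\[
\min_p\ p\,r_p=
\begin{cases}
2&\text{if $d$ is odd},\\
3&\text{if }d\equiv4\pmod 6,\\
4&\text{if }d\equiv0,2\pmod 6.
\end{cases}
\]

\subsection{The index}
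We prove Theorem~\ref{thm:index}. For the lower bound, let $s=\lfloor (N+1)/(p\,r_p)\rfloor$ and $k=\bC(a_1,b_1,\dots,a_s,b_s)$, with independent variables $a_\nu,b_\nu$. Let $A_\nu$ be the symbol algebra $(a_\nu,b_\nu)$ of degree $p$. It is classical that $A_1\otimes\dots\otimes A_s$ is a division algebra. So $p^s$ divides the degree of every finite extension that splits all the $A_\nu$. By Proposition~\ref{prop:examples}, $p^s$ divides $I(N,d)$.

For the upper bound, let $f$ be any endomorphism of $\bP^N_K$ of degree $d$, with lift $F$ on $V=K^{N+1}$. Put $m=\lfloor(N+1)/r_p\rfloor$. Let $E$ be a Sylow pro-$p$ subgroup of $E_F$, and let $G=E\cap\Aut(F)$. By Proposition~\ref{prop:EF} and Lemma~\ref{lem:sylow}, it suffices to show that $\ord_p\ind(E)\leq\lambda_{w_p}(m)$. We may assume that $G\neq1$.

Let $Z$ be the group of elements of $G$ that are central in $E$ and have order dividing $p$. Since $V$ is faithful, the characters of $Z$ that occur in $V$ span its character group. Choose a basis $\chi_1,\dots,\chi_t$ among them. Fix a root of unity $\zeta$ of order $p$, and let $z\in Z$ satisfy $\chi_i(z)=\zeta$ for all $i$. Let $W\subset V$ be the $\zeta$-eigenspace of $z$.

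The field $k_E$ contains $\mu_p$, so $W$ is an $E$-module. All the $\chi_i$ occur in $W$, so $Z$ acts faithfully on it. Every nontrivial subgroup of $G$ that is normal in $E$ meets $Z$ nontrivially. Hence $W$ is faithful. By Lemma~\ref{lem:eigen}(ii), $\dim W\leq m$. If $p\mid d$, the first part of Proposition~\ref{prop:index} gives the desired bound.

Suppose $p\nmid d$, and let $D$ be the power of $d$ that defines $w_p$. The iterate of $F$ of degree $D$ maps $W$ to itself. By Lemma~\ref{lem:eigen}(i), for every $g\in G$, the multiplicity of an eigenvalue $\xi$ of $g$ on $W$ is at most that of $\xi^D$. The map $\xi\mapsto\xi^D$ permutes the $|G|$-th roots of unity, so these multiplicities are equal. Hence $\chi_W(g^D)=\chi_W(g)$, and the second part of Proposition~\ref{prop:index} gives the desired bound.

Statements (i) and (ii) follow by comparing the two bounds. For (ii), note that $w_p=\ord_p(d^{p-1}-1)$ when $p\nmid 2d$.

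\subsection{The projective plane}
We prove Theorem~\ref{thm:plane}. The case $d\equiv0,2\pmod6$ is part of Theorem~\ref{thm:descent}. A scalar of order $3$ commutes with $F$ only if $d\equiv1\pmod3$. So the other two upper bounds follow from Proposition~\ref{prop:three}, applied to $E_F$.

For optimality, apply Proposition~\ref{prop:examples} to a central division algebra over $\bQ$. We take it of degree $2$ if $d\equiv3,5\pmod 6$, and of degree $3$ if $d\equiv1\pmod3$. In both cases $r_p=1$.

Finally, let $\xi$ be an algebraic structure on $\bP^2_K$ with finite automorphism group, in the sense of \cite{BreUnif}. Consider the semilinear bijections of $K^3$ that preserve $\xi$ and fix a generator of $\bigwedge^3K^3$. They form a gerbe over the field of moduli of $\xi$, and $K^3$ is a faithful module. By Hilbert 90, a section over $\Gamma_L$ descends $\xi$ to $\bP^2_L$. Proposition~\ref{prop:three} gives $C_2\leq3$, and the examples above give equality.

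\begin{rema}
The map $[(x-iz)^4:(y+iz)^4:z^4]$ is proposed in \cite[\S4.1]{HM} as an example that does not descend. It commutes with the semilinear involution $(x,y,z)\mapsto(\bar y,\bar x,\bar z)$ of $\bQ(i)^3$, so it does have a model over $\bQ$. Examples with $(N,d)=(2,4)$ exist by Theorem~\ref{thm:descent}, but $I(2,4)=3$.
\end{rema}

\end{document}
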